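# Cantor bubble Julia sets: a complete criterion, and dimension two in the least possible degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Xiao and Yang gave a sufficient condition for the Julia set of a rational map to be a Cantor set with bubbles. We give a necessary and sufficient condition, valid for all rational maps. We also remove the complete invariance hypothesis from their theorem and classify the Julia sets that then occur. Finally, we prove their conjecture that a cubic rational map can have a Cantor bubble Julia set of Hausdorff dimension two. Such examples exist with bubbles of any period, for rational maps exactly in degrees $d\ge3$ and for polynomials exactly in degrees $d\ge4$.

## 1. Introduction

Let $f$ be a rational map of degree $d\ge2$ with Julia set $J=J(f)$. Put
$$P=\bigcup_{n\ge1}f^n(\operatorname{Crit}f),$$
without taking the closure. Following [HXY], $J$ is a **Cantor set with bubbles** if its components are countably infinitely many Jordan curves and uncountably many points, and exactly one Fatou component is multiply connected. The other Fatou components are the **bubbles**.

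### Previous results

Such Julia sets were first found in special families [DM, XQY, HE]. To our knowledge, the best general criterion is the following.

**Theorem (He–Xiao–Yang [HXY, Theorem 1.1]).** *Suppose $f$ has invariant Fatou components $U$ and $V$, where $U$ is completely invariant and $V$ is not. If $U\cup V$ contains all critical values, then $J$ is a Cantor set with bubbles.*

This criterion allows only one periodic bubble, of period one, and no critical points in $J$. By separate constructions, the same authors obtain Cantor bubble Julia sets for cubic polynomials with a superattracting cycle of any period [HXY, Theorem 1.2]. They also obtain examples of Hausdorff dimension two, for polynomials of degree five with a fixed bubble [HXY, Theorem 1.3]. At the end of their Section 4 they conjecture that dimension two occurs for cubic rational maps.

Wandering Julia components are by now well understood in this setting [PT, QY, KS, Zh, GXY, Ze]. We use that work as an input.

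### New results

**Theorem A.** *The Julia set of $f$ is a Cantor set with bubbles if and only if the following two conditions hold.*

1. *$f$ has a completely invariant Fatou component $U$, and a Fatou component that is not completely invariant.*
2. *For every periodic component $C$ of $\widehat{\mathbb C}\setminus U$ that contains a critical point, $P\cap C$ is contained in a single Fatou component.*

Condition (2) concerns at most $2d-2$ components. Any number of cycles of bubbles, any periods, and critical points in $J$ are allowed. Under the hypotheses of He–Xiao–Yang we have $P\cap C\subset V$, so their theorem is a special case.

The next theorem keeps their hypothesis on critical values but drops complete invariance. The two components need not be fixed.

**Theorem B.** *Let $U\ne V$ be Fatou components such that $f(U\cup V)\subset U\cup V$ and $U\cup V$ contains all critical values. Then every Julia component is a point or a Jordan curve, and some Julia component $\gamma$ separates $U$ from $V$.*

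*Let $N$ be the number of components of $f^{-1}(\gamma)$, and let $m$ be the number of these that separate $U$ from $V$. These numbers do not depend on $\gamma$, and exactly one of the following cases occurs.*

| Case | Jordan curve components | Point components |
|---|---|---|
| $m=N=1$ | one | none |
| $m=1<N$ | countably infinitely many | uncountably many |
| $2\le m=N$ | uncountably many, all separating $U$ from $V$ | none |
| $2\le m<N$ | uncountably many | uncountably many |

*Moreover, $J$ is a Cantor set with bubbles if and only if exactly one of $U,V$ is completely invariant.*

This is a two-component analogue of the fact that $J$ is totally disconnected when one Fatou component contains all critical values [Mi1, Lemma E.1]. The map $z^2-1$ shows that the invariance of $U\cup V$ cannot be dropped, and that two components cannot be replaced by three.

**Theorem C.** *For every $d\ge3$ and $p\ge1$ there is a rational map of degree $d$, with a superattracting bubble of exact period $p$, whose Julia set is a Cantor set with bubbles of Hausdorff dimension two. If $d\ge4$, the map can be taken to be a polynomial. Both degree bounds are optimal.*

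The case $d=3$ proves the conjecture in [HXY]. The case $d=4$ lowers their polynomial degree from five to the optimal value.

One input, Zeng's theorem [Ze], is a recent preprint. It is needed only for the "if" part of Theorem A when $U$ is parabolic and $f$ is not geometrically finite. Everything else, including Theorems B and C, rests on published results.

## 2. Results used

A map is *geometrically finite* if every critical point in its Julia set has a finite orbit. A component is *wandering* if it is not eventually periodic. A continuum is *full* if its complement is connected, and *nondegenerate* if it is not a point.

**(R1)** [Mc1, Theorem 3.4] Let $X$ be a nondegenerate Julia component with $f^p(X)=X$. There are a rational map $g$ of degree at least two and a quasiconformal homeomorphism $\phi$ of the sphere such that $\phi(X)=J(g)$ and $\phi\circ f^p=g\circ\phi$ on $X$.

**(R2)** [TY] A connected Julia set of a geometrically finite rational map is locally connected.

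**(R3)** [PT] Every wandering Julia component of a geometrically finite rational map is a point or a Jordan curve.

**(R4)** [QY, KS] Every wandering component of the filled Julia set of a polynomial is a point.

**(R5)** [Ze, Theorem 1.1] Every wandering Julia component of a rational map that meets the boundary of a Fatou component is a point.

**(R6)** [Mc3, §1], building on [Sh2]. In any holomorphic family of rational maps, the Julia set has Hausdorff dimension two for a residual set of parameters in the bifurcation locus.

When the critical points are holomorphically marked, the bifurcation locus is the set of parameters near which some critical orbit fails to form a normal family [Mc2, Theorem 4.2].

We use Sullivan's theorem, the classification of periodic Fatou components, and the following standard facts [Be, Mi2].

- Each component of the preimage of a continuum maps onto that continuum. In particular, Julia components map onto Julia components.
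- A completely invariant Fatou component has boundary $J$.
- The number of Fatou components is $0$, $1$, $2$ or infinite.
- A disconnected Julia set has uncountably many components.

We also use three facts from plane topology. If a compact set separates two points, then one of its components does. Two distinct components of a compact set are separated by a Jordan curve in its complement. A full continuum has connected boundary.

## 3. A test for Jordan curve components

The following proposition holds for every rational map. Components satisfying (i) are called *simple* in [CP]. The device of lifting discs and annuli free of critical values is classical; compare [Mi1, PT].

**Proposition 1.** *For a nondegenerate periodic Julia component $X$, the following are equivalent.*

(i) *$X$ and all Julia components that eventually map to $X$ are Jordan curves.*

(ii) *$P\cap X=\emptyset$, and $P$ meets at most two components of $\widehat{\mathbb C}\setminus X$.*

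**Proof.** Assume (i). Then $X$ has only two complementary components. If $c$ is critical and $f^n(c)\in X$ with $n\ge1$, then the component of $f^{-n}(X)$ through $c$ contains a star with at least four arms. It is therefore not a Jordan curve. This proves (ii).

Now assume (ii). Let $F=f^p$ fix $X$, take $g$ as in (R1), and put $k=\deg g\ge2$. The map $F$ has no critical point on $X$, so $g|_{J(g)}$ is locally injective. Since $J(g)$ is perfect and completely invariant, $g$ has no critical point in $J(g)$. Hence $F:X\to X$ is exactly $k$-to-one, and $X$ is locally connected by (R2). All components of $\widehat{\mathbb C}\setminus X$ are simply connected.

*Step 1: two coverings of annuli.* Let $S\subset P$ be the finite set of critical values of $F^2$. It contains the critical values of $F$.

Suppose $S$ lay in one component of $\widehat{\mathbb C}\setminus X$. Then $X$ would lie in a Jordan domain containing no critical value of $F$, and $F$ would be injective on $X$. This is false, so $S$ meets exactly two components $\Omega_0,\Omega_1$.

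Choose Jordan domains $D_i\Subset\Omega_i$ with $S\subset D_0\cup D_1$, and let $A=\widehat{\mathbb C}\setminus(D_0\cup D_1)$. Let $A'$ and $A''$ be the components of $F^{-1}(A)$ and $F^{-2}(A)$ containing $X$. Then
$$A''\xrightarrow{F}A'\xrightarrow{F}A$$
are coverings of closed annuli.

Every small $\varepsilon$-neighbourhood of $X$ is connected and contains a core curve of $A$, namely a level curve of a Riemann map of $\Omega_0$. Its preimage in $A'$ is therefore connected. Taking closures and letting $\varepsilon\to0$, we see that $F^{-1}(X)\cap A'$ is connected. It lies in $J$ and contains $X$, so
$$F^{-1}(X)\cap A'=X.$$
Thus $A'\to A$ has degree $k$, and $X$ separates the boundary curves of $A'$. The same argument now shows that $A''\to A'$ has degree $k$.

*Step 2: $\partial\Omega_0=\partial\Omega_1=X$.* Let $\gamma_i'\subset\partial A'$ and $\gamma_i''\subset\partial A''$ be the boundary curves lying over $\partial D_i$. Let $\Omega_i'$ be the component of $\widehat{\mathbb C}\setminus X$ containing $\gamma_i'$. By Step 1, $\Omega_0'\ne\Omega_1'$.

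The covering $F:\gamma_i''\to\gamma_i'$ has degree $k\ge2$, and $\Omega_i'$ is simply connected. So $\Omega_i'$ contains a critical value of $F$. Consequently
$$\{\Omega_0',\Omega_1'\}=\{\Omega_0,\Omega_1\}.$$

The set $\Omega_i\cap A$ is the component of $A\setminus X$ containing $\partial D_i$. Its preimage in $A'$ is connected, because $\partial D_i$ generates $\pi_1(A)$. This preimage is therefore the component of $A'\setminus X$ containing $\gamma_i'$, which is $\Omega_i'\cap A'$. Taking relative boundaries gives
$$(F|_X)^{-1}(\partial\Omega_i)=\partial\Omega_i'.$$
Hence $\partial\Omega_i$ is a nonempty closed set that is backward invariant under $(F|_X)^2$. Every backward orbit of $g^2$ in $J(g)$ is dense in $J(g)$, so $\partial\Omega_i=X$.

*Step 3: $X$ is a Jordan curve.* By local connectivity, a Riemann map $\rho:\mathbb D\to\Omega_0$ extends continuously to $\overline{\mathbb D}$. Suppose $\rho(a)=\rho(b)=x$ for distinct $a,b\in\partial\mathbb D$. The radii to $a$ and $b$ map to a Jordan curve $\Gamma\subset\Omega_0\cup\{x\}$, and the two sectors between them map to different sides of $\Gamma$.

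The map $\rho$ is not constant on any boundary arc, so $X$ has points strictly on both sides of $\Gamma$. But $\Omega_1$ is connected, misses $\Gamma$, and has boundary $X$. This is a contradiction, so $X$ is a Jordan curve.

Finally, $f^n:f^{-n}(X)\to X$ is a finite unbranched covering, since $P\cap X=\emptyset$. So all components of $f^{-n}(X)$ are Jordan curves. ∎

## 4. Proof of Theorem A

Let $U$ be a completely invariant Fatou component. It is an attracting or parabolic basin. Put $K=\widehat{\mathbb C}\setminus U$.

The map $f$ sends components of $K$ onto components of $K$. Each component $C$ is full, since $U$ is connected. As $\partial U=J$, we have $\partial C=C\cap J$. Thus $C\mapsto\partial C$ is a bijection from the components of $K$ to the Julia components, and it commutes with $f$. The components of the interiors of the sets $C$ are exactly the Fatou components other than $U$.

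**Lemma 2.** *Every wandering component of $K$ is a point.*

**Proof.** Since $J=\partial U$, this follows from (R5). We show that (R5) can be avoided if $f$ is geometrically finite or $U$ is attracting.

If $f$ is geometrically finite, a nondegenerate wandering component of $K$ is a closed Jordan disc by (R3). Its interior is a wandering Fatou component, contrary to Sullivan's theorem.

If $U$ is attracting, we use a standard straightening surgery. Put the attracting fixed point at $\infty$. Take a small disc $E_0$ about $\infty$ with $f(\overline{E_0})\subset E_0$ and $\partial E_0\cap P=\emptyset$. The components of $f^{-n}(E_0)$ containing $\infty$ exhaust $U$, so one of them, $E$, contains all poles. Then $f^{-1}(E)$ contains $\overline E$. It is connected, because each of its components contains a pole.

Therefore $W=\widehat{\mathbb C}\setminus\overline E$ and $W'=f^{-1}(W)\Subset W$ are each finite unions of smooth Jordan domains with disjoint closures. The set $K$ consists of the points whose orbits stay in $W'$.

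Choose $R>2$ with $\overline W\subset D(0,R)$. Each component $W_j'$ of $W'$ maps onto a component of $W$, with some degree $d_j$. Put $\delta=\sum d_j\ge2$. Choose smooth Jordan domains $W_j''$ with disjoint closures and $W_j'\Subset W_j''\Subset W$. Define a quasiregular map $G$ of the sphere as follows.

- On $\overline{W'}$, put $G=f$.
- Extend $G$ to a smooth covering $\overline{W_j''}\setminus W_j'\to\overline{D(0,2R)}\setminus f(W_j')$ of degree $d_j$. In this annulus, the preimages of the other components of $W$ are finitely many discs, each mapped diffeomorphically. Precomposing with a diffeomorphism supported near these discs, we make $G$ conformal on them.
- For $|z|\ge R$, put $G(z)=z^\delta$.
- On the remaining region, take a quasiregular branched covering onto $\{2R\le|w|\le R^\delta\}$ with the given boundary values. A model, up to diffeomorphisms, is a polynomial $\prod(z-a_j)^{d_j}$ with distinct $a_j$, restricted to the preimage of $\{\varepsilon\le|w|\le1/\varepsilon\}$.

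The map $G$ is holomorphic on $G^{-1}(W)$ and on the forward invariant set $\{|z|>R\}$. Every other point enters the latter set within two steps. By Shishikura's surgery lemma [Sh1, §3], $G$ is quasiconformally conjugate to a polynomial. Let $K_G\supset K$ be its set of non-escaping points.

Let $C$ be a component of $K$, and let $\widetilde C\supset C$ be the corresponding component of $K_G$. Points of $\partial W'$ escape under $G$. Each $G^n(\widetilde C)$ is connected and meets $W'$, so it lies in $W'$. Hence $\widetilde C\subset K$, and $\widetilde C=C$. Now (R4) applies. ∎

**Lemma 3.** *Every cycle of nondegenerate components of $K$ contains a critical point.*

**Proof.** Suppose not. Let $C$ belong to such a cycle and let $F=f^p$ fix $C$. Then $F$ has no critical point on $C$.

Choose Jordan neighbourhoods $D_j$ of $C$ whose closures decrease to $C$. Let $D_j'$ be the component of $F^{-1}(D_j)$ containing $C$. The set $\bigcap_j\overline{D_j'}$ is a connected subset of $K$, so it equals $C$. For large $j$, the proper map $F:D_j'\to D_j$ therefore has no critical point, and so is injective. This contradicts (R1) applied to $\partial C$. ∎

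**Sufficiency in Theorem A.** Assume (1) and (2), and let $C$ be a nondegenerate component of $K$. By Lemmas 2 and 3, some iterate of $C$ is a nondegenerate periodic component $C_0$ containing a critical point.

By (2), there is a Fatou component $V_0$ with
$$P\subset V_0\cup(\widehat{\mathbb C}\setminus C_0).$$
Both sets on the right are connected and disjoint from $\partial C_0$. Proposition 1 shows that $\partial C$ is a Jordan curve.

Thus every component of $K$ is a point or a closed Jordan disc. The interiors of these discs are the Fatou components other than $U$. There are at least three Fatou components: if there were only two, both would be completely invariant. Hence there are countably infinitely many, and the same is true of the Jordan curve components.

In particular $J$ is disconnected, so it has uncountably many point components. Since $K$ is disconnected, $U$ is multiply connected, while all other Fatou components are Jordan domains. So $J$ is a Cantor set with bubbles.

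**Necessity in Theorem A.** Let $U$ be the unique multiply connected Fatou component. If a component $U'$ of $f^{-1}(U)$ were simply connected, then $\partial U=f(\partial U')$ would be connected, which is false. So $U$ is completely invariant.

Every component of $K$ is now a point or a closed Jordan disc. The interior of such a disc is a Fatou component whose boundary is not all of $J$. It is therefore not completely invariant. This proves (1).

Let $C$ be a periodic component of $K$ containing a critical point. It is not a point, since a periodic critical point does not lie in $J$. So $\partial C$ is a Jordan curve. All Julia components mapping onto it are nondegenerate, and hence are Jordan curves too. By Proposition 1, $P\cap\partial C=\emptyset$. Thus $P\cap C$ lies in the Fatou component $\operatorname{int}C$. ∎

## 5. Proof of Theorem B

We have $P\subset U\cup V$. So $f$ is geometrically finite, and every nondegenerate periodic Julia component satisfies Proposition 1(ii). Together with (R3), this shows that every Julia component is a point or a Jordan curve.

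There are no rotation domains, because $\overline P\cap J$ is finite. Every attracting or parabolic cycle of Fatou components contains a critical value. Hence the Fatou set equals $\bigcup_n f^{-n}(U\cup V)$, and this set is dense.

Call a continuum disjoint from $U\cup V$ *essential* if it separates $U$ from $V$, and *inessential* otherwise. Since $J$ separates $U$ from $V$, there is an essential Julia component.

**Step 1: the numbers $N$ and $m$.** Choose closed Jordan discs $D_U\subset U$ and $D_V\subset V$ whose interiors contain all critical values. Let $A$ be the open annulus between them. Then $f^{-1}(A)$ is a union of annuli $A_1,\dots,A_N$ with disjoint closures, each covering $A$. Its complement $f^{-1}(D_U\cup D_V)$ has $N+1$ components.

Any essential Julia component $\gamma$ is a core curve of $A$. So $f^{-1}(\gamma)$ consists of one core curve in each $A_i$. These curves cut the sphere into $N+1$ regions, each containing exactly one component of $f^{-1}(D_U\cup D_V)$. Every component of $f^{-1}(U\cup V)$ maps onto $U$ or $V$. It follows that each region contains exactly one component of $f^{-1}(U\cup V)$.

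The domains $U$ and $V$ are themselves components of $f^{-1}(U\cup V)$. Let $E_U\subset U$ and $E_V\subset V$ be the components of $f^{-1}(D_U\cup D_V)$ that they contain. The lift of $\gamma$ in $A_i$ is essential exactly when $A_i$ separates $E_U$ from $E_V$. At least one annulus does so; number those that do $A_1,\dots,A_m$. This shows that $1\le m\le N$, and that $m$ and $N$ are independent of $\gamma$.

**Step 2: which components are curves.** For an inessential continuum $Y$, let $H(Y)$ be the complement of the component of $\widehat{\mathbb C}\setminus Y$ containing $U\cup V$. It is a full continuum containing $Y$.

*Claim. If $Y$ is a continuum and $f(Y)$ is inessential, then $Y$ is inessential and $f(H(Y))\subset H(f(Y))$.*

The full continuum $Z=H(f(Y))$ contains no critical value, so it lies in a Jordan domain without critical values. The component $Z'$ of $f^{-1}(Z)$ containing $Y$ is the image of $Z$ under a univalent inverse branch on that domain. Hence $Z'$ is full. It misses $U\cup V$, since $f(U\cup V)\subset U\cup V$. So $\widehat{\mathbb C}\setminus Z'$ is a connected set containing $U\cup V$ and missing $Y$. Thus $Y$ is inessential and $H(Y)\subset Z'$, which proves the claim.

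By the claim, images of essential Julia components are essential. By Step 1, all essential Julia components therefore lie in $A_1\cup\dots\cup A_m$. Moreover:

$(\ast)$ *A Julia component $Y$ is a Jordan curve if and only if some $f^n(Y)$ is essential.*

The "if" part is clear. Conversely, if no $f^n(Y)$ is essential, the claim shows that $H(Y)$ never maps to a point of $U\cup V$. So $H(Y)$ has empty interior, and $Y$ is not a Jordan curve.

**Step 3: counting.** Each Julia component has an itinerary with respect to $A_1,\dots,A_N$. The sets $J\cap A_i$ are compact and map onto $J$, so every itinerary occurs. If $N>m$, uncountably many itineraries contain a symbol greater than $m$ infinitely often. By $(\ast)$, the corresponding components are points.

Let $\Sigma$ be the union of the essential Julia components. It is closed. Indeed, a Hausdorff limit of essential components is a continuum in $J$ meeting every path from $U$ to $V$, so it lies in an essential component.

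For $i\le m$ we have $f(\Sigma\cap A_i)=\Sigma$. Thus every itinerary in the symbols $1,\dots,m$ belongs to an essential component. If $m\ge2$, this gives uncountably many Jordan curves. If $m=N$, then $\Sigma$ is closed and backward invariant, so $\Sigma=J$.

Now let $m=1$. We show that there is only one essential Julia component. If there were two, choose a Jordan curve $\beta$ in the Fatou set separating them. It lies in the annulus between them, so it misses $U\cup V$ and is essential. Let $n\ge0$ be the last time at which $f^n(\beta)$ lies outside $U\cup V$. By the claim, $f^n(\beta)$ is essential. It lies in a component $V'$ of $f^{-1}(U\cup V)$ other than $U$ and $V$.

Since $m=1$, the regions of Step 1 containing $U$ and $V$ share a boundary curve. Together with that curve, they form a connected set that contains $U\cup V$ and misses $V'$. This is a contradiction.

So the essential component $\gamma$ is unique, and it is fixed. By $(\ast)$, the Jordan curve components are its iterated preimages, and there are at most countably many. If $N=1$, then $J=\gamma$. If $N>1$, then $\gamma$ has a preimage component other than itself, and the successive preimages of that component give infinitely many curves. This proves the table.

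**Step 4: Cantor bubbles.** If exactly one of $U,V$ is completely invariant, Theorem A applies, because $P\subset U\cup V$. Conversely, if $J$ is a Cantor set with bubbles, Section 4 shows that exactly one Fatou component is completely invariant. It must be $U$ or $V$, since every Fatou component eventually maps to one of them. ∎

## 6. Proof of Theorem C

We construct a one-parameter family with a persistent completely invariant basin, a persistent superattracting $p$-cycle, and one free critical point. We then show that generic bifurcation parameters satisfy Theorem A.

In degree three, our completely invariant basin contains only two critical points. Such "exotic" basins were discovered by Przytycki [Pr]. The use of Baire category to obtain dimension two goes back to Shishikura [Sh2]. For Cantor Julia sets of dimension two, see [Ya].

For $j=0,1$, put $B_j=D(j,1/8)$ and $W_j=D(j,1/4)$. Let $W=W_0\cup W_1$.

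### 6.1. A model map

**Lemma 4.** *For each $d\ge3$ there is a rational map $g$ of degree $d$, which is a polynomial if $d\ge4$, with the following properties.*

(a) *Its critical points are $0,c,c',\infty$, and*
$$g(0)=g(1)=0,\qquad g(c)=1,\qquad |g(c')|>4,\qquad g(\infty)=\infty.$$

(b) *$|g|>4$ outside $B_0\cup B_1$.*

(c) *There is a holomorphic inverse branch $\psi:D(0,4)\to B_1$ of $g$.*

**Proof.** Let
$$h(w)=\begin{cases}\dfrac{w^2}{2w-1},&d=3,\\[2mm](d-1)w^{d-2}-(d-2)w^{d-1},&d\ge4.\end{cases}$$
In both cases $0$ and $1$ are fixed critical points of $h$. At infinity, $h(w)\sim\kappa w^\nu$ with $\kappa\neq0$, where $\nu=1$ if $d=3$ and $\nu=d-1$ otherwise.

For large $\lambda>0$, put
$$G_\lambda(z)=(1-z)\,h(\lambda z).$$
This map has degree $d$. The critical points $0$ and $\infty$ have multiplicities $1$ and $1$ if $d=3$, and $d-3$ and $d-1$ if $d\ge4$. In both cases exactly two further critical points remain.

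We locate them by Hurwitz's theorem, letting $\lambda\to\infty$. Since $G_\lambda(w/\lambda)\to h(w)$ near $w=1$, there is a critical point $c$ with $\lambda c\to1$ and $G_\lambda(c)\to1$. Since $\lambda^{-\nu}G_\lambda(z)\to\kappa z^\nu(1-z)$ locally uniformly on $\mathbb C\setminus\{0\}$, there is a critical point $c'\to\nu/(\nu+1)$ with $G_\lambda(c')\to\infty$.

Set $g=G_\lambda/G_\lambda(c)$. Then (a) holds for large $\lambda$. So does (b), because $h(\lambda z)/(\kappa\lambda^\nu z^\nu)\to1$ uniformly on $|z|\ge1/8$. The same estimate shows that, in $\overline{B_1}$, the map $g$ has no pole and exactly one zero, which is simple. Now (c) follows from (b) and Rouché's theorem. ∎

### 6.2. The family

For $(u,v)\in(W_0\times W_1)\cup(W_1\times W_0)$, define
$$f_{u,v}=u+(v-u)g.$$
Its critical points are those of $g$, with $f_{u,v}(0)=u$ and $f_{u,v}(c)=v$. For $y\in\overline W$ we have $|y-u|/|v-u|<3$. Lemma 4 therefore gives
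$$f_{u,v}^{-1}(\overline W)\subset B_0\cup B_1,\qquad f_{u,v}(c')\notin\overline W.\tag{6.1}$$
It also gives an inverse branch
$$\Psi_{u,v}:W\to B_1,\qquad\Psi_{u,v}(y)=\psi\Big(\frac{y-u}{v-u}\Big),$$
which is holomorphic in $(u,v,y)$.

Define a parameter disc $\Lambda$ and a holomorphic function $u(v)$ on it as follows.

- If $p=1$, let $\Lambda=W_1$ and $u(v)=0$.
- If $p\ge2$, let $\Lambda=W_0$. For $v\in\Lambda$, the holomorphic map $u\mapsto\Psi_{u,v}^{\,p-1}(0)$ sends $W_1$ into $B_1\Subset W_1$. It has a unique fixed point $u(v)$, which is attracting. By the implicit function theorem, $u(v)$ is holomorphic.

Write $f_v=f_{u(v),v}$ and $\Psi_v=\Psi_{u(v),v}$. Then $f_v^p(0)=0$, and $f_v^j(0)\in B_1$ for $0<j<p$. So $0$ is superattracting of exact period $p$, and it is the only point of its cycle in $W_0$.

**Lemma 5.** *For every $v\in\Lambda$, the immediate basin $U_v$ of the superattracting fixed point $\infty$ is completely invariant. Its complement is*
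$$K_v=\{z:f_v^n(z)\in\overline W\text{ for all }n\ge0\}\subset B_0\cup B_1.$$

**Proof.** By (6.1), the domain $E=\widehat{\mathbb C}\setminus\overline W$ is forward invariant. By Montel's theorem, $E\subset U_v$.

Each of $\overline{W_0}$ and $\overline{W_1}$ contains exactly one critical value, which lies in its interior. Hence $f_v^{-1}(\overline W)$ is a finite disjoint union of closed Jordan discs. Its complement $f_v^{-1}(E)$ is therefore connected. That complement lies in the Fatou set and contains $E$, so it lies in $U_v$.

Every component of $f_v^{-1}(U_v)$ meets $f_v^{-1}(E)$, so $f_v^{-1}(U_v)=U_v$. The description of $K_v$ follows. ∎

### 6.3. Generic bifurcation parameters

Let $M=\{v\in\Lambda:c\in K_v\}$. By Lemma 5, $M$ is closed in $\Lambda$. If $v\in M$, then $v=f_v(c)\in B_0\cup B_1$, so $M$ is compact.

The centre of $\Lambda$ belongs to $M$. Indeed, for $p=1$ and $v=1$ we have $c\mapsto1\mapsto0$. For $p\ge2$ and $v=0$ we have $c\mapsto0$. Thus $\partial M$ is nonempty and compact.

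The bifurcation locus of the family is $\partial M$. To see this, note first that the orbits of $0,c',\infty$ form normal families by Montel's theorem. The functions $v\mapsto f_v^n(c)$ are uniformly bounded on $M$ and tend locally uniformly to $\infty$ on $\Lambda\setminus M$. So they are normal off $\partial M$. They are not normal on any disc meeting $\partial M$: a limit function would be identically $\infty$, yet finite at a point of $M$.

Each $z\in K_v$ has an itinerary $s_v(z)\in\{0,1\}^{\mathbb N}$ with respect to $B_0,B_1$. The itinerary is constant on each component of $K_v$. The map $v\mapsto s_v(c)$ is continuous on $M$.

**Lemma 6.** *For a residual set of $v\in\partial M$, the itinerary $s_v(c)$ is not eventually periodic.*

**Proof.** There are countably many eventually periodic sequences $s$. So it suffices to show that each closed set $\{v\in\partial M:s_v(c)=s\}$ has empty interior in $\partial M$.

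Suppose instead that a round disc $\Delta\subset\Lambda$ meets $\partial M$, and that $s_v(c)=s$ on $\Delta\cap\partial M$. Then $s_v(c)=s$ on all of $\Delta\cap M$. Indeed, join $v\in\Delta\cap M$ to a point of $\Delta\cap\partial M$ by a segment. Up to its first point in $\partial M$, the segment lies in $M$, and the itinerary of $c$ is constant along that part.

For $j\ge1$, the point $x_j(v)=\Psi_v^j(0)$ lies in $K_v$ and depends holomorphically on $v$. Its itinerary begins with exactly $j$ ones followed by a zero. In particular, these points are pairwise distinct for every $v$.

The sequence $s$ has only finitely many distinct shifts. Choose three values of $j$ such that no shift of $s$ begins with $1^j0$. For these $j$,
$$f_v^n(c)\ne x_j(v)\qquad(v\in\Delta,\ n\ge0).$$
For $v\in M$ this follows by comparing itineraries. For $v\notin M$ it holds because $c\notin K_v$. By Montel's theorem, the functions $v\mapsto f_v^n(c)$ are normal on $\Delta$. This contradicts $\Delta\cap\partial M\ne\emptyset$. ∎

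### 6.4. Conclusion

By Lemma 6, (R6) and Baire's theorem, there is $v\in\partial M$ such that $\dim_HJ(f_v)=2$ and $s_v(c)$ is not eventually periodic. We check the two conditions of Theorem A.

1. The basin $U_v$ is completely invariant. The Fatou component $V$ containing $0$ lies in $K_v$, and hence in $B_0$. It is not completely invariant, because $0$ has the preimage $\Psi_v(0)\in B_1$.

2. The critical points $c'$ and $\infty$ lie in $U_v$. The orbit of $c$ meets no periodic component of $K_v$, by the choice of its itinerary. So the only periodic component containing a critical point is the component $C\subset B_0$ containing $0$. It satisfies $P\cap C=\{0\}\subset V$.

Hence $J(f_v)$ is a Cantor set with bubbles of Hausdorff dimension two. The bubble $V$ has exact period $p$, since $0$ is the only point of its cycle in $B_0$.

It remains to prove optimality; these two obstructions are also noted in [HXY]. The Julia set of a quadratic rational map is connected or totally disconnected [Mi1], so it is not a Cantor set with bubbles.

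Now let a cubic polynomial have a Cantor bubble Julia set. One finite critical point escapes, because $J$ is disconnected. By Sullivan's theorem there is a periodic bubble. By Lemma 3 and Theorem A(2), the other finite critical point then lies in a bubble. The polynomial is therefore geometrically finite with nonempty Fatou set, and such maps have Julia sets of dimension less than two [Mc4]. ∎
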